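\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tmeet}{t_{\mathrm{meet}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Discrete Incremental Voting on General Graphs}
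\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discrete incremental voting, each vertex of a connected $n$-vertex graph holds an opinion in $\{1,\ldots,k\}$. Repeatedly, a random vertex looks at a random neighbour and moves its own opinion one unit towards the neighbour's. The winning opinion has expectation $c$, the initial weighted average. It was known to be $\floor c$ or $\ceil c$ with high probability on expanders whose second eigenvalue tends to zero, and this was known to fail on the path.

We determine exactly on which graphs the process computes the average. For each fixed $k\ge3$, the winner is $\floor c$ or $\ceil c$ with high probability from every initial configuration if and only if two independent stationary random walks mix before they meet. No assumption on degrees or expansion is made. For vertex-transitive graphs, the condition is that the relaxation time is of smaller order than the meeting time.

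We also let $k$ grow. On the $d$-dimensional torus, the process computes the average exactly when $k=n^{o(1)}$ if $d=2$, and exactly when $k=o(n^{1-1/d})$ if $d\ge3$. Finally, we bound the completion time on every graph, with the optimal dependence $kn/\Phi$ on the number of opinions, where $\Phi$ is the conductance.
\end{abstract}

\section{Introduction}

\paragraph{Background on distributed pull voting.}
In pull voting, a vertex copies the opinion of a random neighbour. The winner is then a random sample from the initial opinions, weighted by degree \cite{HP}. Cooper, Radzik and Shiraga \cite{CRS1,CRS2} introduced a variant for integer opinions, \emph{discrete incremental voting} (DIV), in which the vertex moves by only one unit. The neighbour makes no compensating change, so the sum of the opinions is not conserved. Even so, on very good expanders DIV returns the initial average, rounded up or down. On the path it need not. This paper identifies the property of the graph which decides between these two outcomes.

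\paragraph{Asynchronous discrete incremental voting: Definition of process.}
Let $G$ be a connected graph with vertex set $V$, $n\ge2$ vertices and $m$ edges. A configuration is a vector $X\in\Z^V$. The initial opinions lie in $[k]=\{1,\dots,k\}$, where $k\ge2$, or in a translate of this set. When $v$ chooses its neighbour $w$, the opinion $X_v$ is replaced by
\[
X_v^w=X_v+\sgn(X_w-X_v).
\]
We use continuous time, with $v$ choosing $w$ at rate $q(v,w)$. The two asynchronous processes of \cite{CRS1,CRS2}, and their vertex weights $\pi$, are as follows.
\begin{center}
\begin{tabular}{lll}
{\sc Vertex process}: & $q(v,w)=1/d(v)$, & $\pi_v=d(v)/2m$.\\
{\sc Edge process}: & $q(v,w)=n/2m$, & $\pi_v=1/n$.
\end{tabular}
\end{center}
For non-adjacent vertices $q(v,w)=0$. Steps occur at total rate $n$. Thus the winning opinion $\xi$ has the same law as in discrete time, and expected numbers of steps are $n$ times expected times. Our results apply to both processes unless stated otherwise.

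Let $c=\sum_v\pi_vX_v(0)$. We study the worst-case error probability
\[
\err_k(G)=\max_{X(0)\in[k]^V}\Pr\bigl(\xi\notin\{\floor c,\ceil c\}\bigr),
\]
and the worst-case expected time $\cT_k$ to reach consensus. In particular, $\cT_2$ is the completion time of two-opinion pull voting.

\paragraph{Mixing and meeting.}
Let $W,W'$ be independent random walks with jump rates $q$, each started from the stationary distribution $\pi$. Let $\tau$ be the first time that $W_t=W'_t$. Define
\[
\alpha(t)=\max_{A,B\subseteq V}\bigl|\Pr(W_0\in A,\,W_t\in B)-\pi(A)\pi(B)\bigr|,
\qquad \mu(t)=\Pr(\tau\le t),
\]
and
\[
\rho(G)=\inf_{t>0}\max\{\alpha(t),\mu(t)\}.
\]
Thus $\rho(G)$ is small if, at some time, a typical walk has forgotten its starting point but two walks are unlikely to have met. When $\rho\to0$ along a sequence of graphs, we say that \emph{walks mix before they meet}.

We write $\tmeet=\E\tau$. The relaxation time $\trel$ is the inverse spectral gap of the continuous-time walk, and $\tmix$ is its mixing time to total variation distance $1/4$.

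\paragraph{Discrete incremental voting: Results.}
Limits are taken along an arbitrary sequence of connected graphs with $n\to\infty$. Our main result is the following.

\begin{theorem}\label{main}
{\sc When incremental voting computes the average.}
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that $\err_k(G)\le Ck^{5/4}\rho(G)^{1/16}$ for all $G$ and $k$.
\item If $\err_3(G)\to0$, then $\rho(G)\to0$.
\end{enumerate}
Hence, for each fixed $k\ge3$, $\err_k(G)\to0$ if and only if walks mix before they meet.
\end{theorem}

\begin{corollary}\label{trans}
{\sc A spectral criterion.}
Fix $k\ge3$. If $\trel=o(\tmeet)$, then $\err_k(G)\to0$. If the graphs are vertex-transitive, and $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ are the eigenvalues of simple random walk, then
\[
\err_k(G)\to0\quad\Longleftrightarrow\quad \trel=o(\tmeet)
\quad\Longleftrightarrow\quad\sum_{i=2}^n\frac{1-\lambda_2}{1-\lambda_i}\to\infty .
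\]
\end{corollary}

To treat large $k$ we use one more parameter. Run the walk for an independent exponential time of mean $s$, and let $R_s$ be the resulting transition matrix. Put
\[
\frac1{\ell(s)}=\max_{v,w\text{ adjacent}}\|R_s(v,\cdot)-R_s(w,\cdot)\|_{\mathrm{TV}},
\qquad \ell=\ell(\trel).
\]
We always have $\ell\ge1$, so $\ell$ may be replaced by $1$ in the next two theorems.

\begin{theorem}\label{many}
{\sc Many opinions.}
If $\trel\,(k/\ell+\log k)\sum_v\pi_v^2\to0$, then $\err_k(G)\to0$.
\end{theorem}

\begin{theorem}\label{time}
{\sc Completion time.}
On every connected graph the following hold.
\begin{enumerate}[(i)]
\item $\cT_k=O(\cT_2+k\,\trel/\ell+\tmix\log n)$.
\item For the vertex process on a graph of conductance $\Phi$,
\[
\Omega\Bigl(\cT_2+\frac k\Phi\Bigr)\le\cT_k\le
O\Bigl(\cT_2+\frac k\Phi+\Bigl(\frac{\trel}{\ell\,\Phi}+\tmix\Bigr)\log n\Bigr).
\]
\end{enumerate}
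\end{theorem}

For growing $k$ we do not have a necessary and sufficient condition on all graphs. We do obtain one on tori.

\begin{theorem}\label{tori}
{\sc Incremental voting on tori.}
Fix $d\ge2$, and let $G$ be the torus $\Z_r^d$, with $n=r^d$. Then $\err_k(G)\to0$ if and only if
\[
k=n^{o(1)}\quad(d=2),\qquad\qquad k=o(n^{1-1/d})\quad(d\ge3).
\]
\end{theorem}

Whenever we show that $\err_k\to0$, we in fact show that $\E\dist(\xi,[\floor c,\ceil c])\to0$. Since $\E\xi=c$, this determines the outcome: opinion $\floor c+1$ wins with probability $c-\floor c+o(1)$, and opinion $\floor c$ with probability $\floor c+1-c+o(1)$.

\paragraph{Previous work.}
Complete graphs, random graphs $G(n,p)$ and the path were analysed in \cite{CRS1}, where the bound $\cT_k\le(k-1)\cT_2$ was also proved. Let $\lambda$ be the second largest absolute eigenvalue of simple random walk. In \cite{CRS2}, the rounded average was shown to win when $\lambda k=o(1)$, $k=o(n/\log n)$ and $\pi_{\min}=\Theta(1/n)$. That paper points out the lack of a general method for predicting the winner.

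Berenbrink, Cooper, G\"otte, Hintze and Radzik \cite{BCGHR} obtained the rounded average on regular graphs with $\lambda=o(1/\log^4n)$ and $k=o(n/\log^2n)$. For the vertex process on any graph they proved
$\cT_k=O((k\log(kn)+\gamma n)/\Phi^2)$, where $\gamma$ is the ratio of average to minimum degree. They also proved the lower bound in Theorem~\ref{time}(ii) for a family of regular graphs, and our lower bound is their cut argument. Since $\cT_2=O(\gamma n/\Phi)$ \cite{CR}, Theorem~\ref{time}(i) improves their upper bound to $O(\gamma n/\Phi+(k+\log^2n)/\Phi^2)$. Part (ii) closes the gap of $\log(kn)/\Phi$ between the terms in $k$ of their two bounds.

For ordinary pull voting, comparisons of mixing and meeting times are known as mean-field conditions; see Aldous and Fill \cite{AF}, Oliveira \cite{Ol}, and Chen, Choi and Cox \cite{CCC}. That theory rests on the duality with coalescing random walks \cite{HL}, which DIV does not satisfy once $k\ge3$.

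We use several ideas from earlier work. The drift caused by edges which skip an opinion appears in \cite{CRS1,BCGHR}. A product of the weights of two opposing opinions is the potential used in \cite{CRS2}. The hyperbolic cosine potential is standard in load balancing, see \cite{PTW}.

\paragraph{Examples.}
\begin{itemize}
\item For fixed $k$, DIV computes the average on all regular graphs with $\trel=o(n)$. It also does so on the two-dimensional torus, where $\trel$ is of order $n$. The earlier positive results all concern graphs with $\lambda\to0$.
\item On $\Z_a\times\Z_b$ with $a\ge b\ge3$, the sum in Corollary~\ref{trans} has order $1+(b/a)\log b$. For fixed $k\ge3$, the average is therefore computed exactly when $a=o(b\log b)$. On the cycle the sum is bounded, and three opinions already fail.
\item On regular graphs with $\Phi\ge n^{-1/3}\log n$, Theorem~\ref{time} gives $\cT_k=\Theta(\cT_2+k/\Phi)$. Here we use $\cT_2=\Omega(n)$, $\trel\le2/\Phi^2$ and $\tmix=O(\trel\log n)$.
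\end{itemize}

\paragraph{Proof outline.}
An edge \emph{skips} $j$ if one endpoint has opinion below $j$ and the other has opinion above $j$. DIV differs from pull voting only across such edges, and only these edges pull the opinions together. On a general graph a configuration may be far from consensus and have no skipping edge at all. So we count skipping edges over an interval of time.

The key step is an exact identity for pairs of opinions held at the two ends of a random walk (Lemma~\ref{pair}). It shows that, if a walk of duration about $s$ is likely to join opinions on opposite sides of $j$, then $j$ is skipped often in the next $s$ time units. The total amount of skipping is bounded. Hence, soon after the walk mixes, almost all the weight lies on two adjacent opinions.

The same bound on skipping lets us compare DIV with pull voting. This shows that the average moves on the time scale on which two walks meet (Lemma~\ref{meet}). If mixing comes first, the two remaining opinions bracket $c$. For the converse, we place opinions $1$ and $-1$ in regions between which the walk travels slowly, and show that the average moves before these opinions can cancel.

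\paragraph{Notation.}
For $f,g:V\to\mathbb R$, let $\pi(f)=\sum_v\pi_vf(v)$ and $\ip fg=\pi(fg)$. Norms of functions and the variance $\Var_\pi$ refer to $\pi$, while $\E$ and $\Var$ refer to the process. We put $\nu=\sum_v\pi_v^2$ and $\pi_{\min}=\min_v\pi_v\ge n^{-2}$. The edge weights $Q(v,w)=\pi_vq(v,w)$ are symmetric. For the vertex process, $\Phi$ is the minimum of $Q(A,V\setminus A)/\pi(A)$ over $0<\pi(A)\le1/2$. The walk has generator $L$, semigroup $P_t=e^{tL}$ and Dirichlet form
\[
\cE(f)=-\ip f{Lf}=\tfrac12\sum_{v,w}Q(v,w)(f(v)-f(w))^2 .
\]
We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

\section{Basic properties of incremental voting}

Let $\cG$ be the generator of DIV, and let $M(t)=\pi(X(t))$ be the current average. For a configuration $X$, define
\begin{gather*}
E_j=\{(v,w):X_v<j<X_w\},\qquad \kappa_j=\sum_{(v,w)\in E_j}Q(v,w),\qquad \kappa=\sum_{j\in\Z}\kappa_j,\\
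\Gamma=\sum_{v,w}\pi_v^2\,q(v,w)\one_{\{X_v\ne X_w\}}.
\end{gather*}
In both processes $\Gamma\le\nu$. Inside a time integral, these quantities are evaluated at the current configuration. For $\varphi:\Z\to\mathbb R$, write $\varphi''(j)=\varphi(j+1)-2\varphi(j)+\varphi(j-1)$.

\begin{lemma}\label{drift}
{\sc Drift identities.}
For $\varphi:\Z\to\mathbb R$ and $f:V\to\mathbb R$,
\begin{align}
\cG\,\pi(\varphi(X))&=-\sum_j\varphi''(j)\kappa_j,\label{convex}\\
\cG\ip fX&=\sum_{X_v<X_w}Q(v,w)(f(v)-f(w))\label{flow}\\
&=\ip{Lf}X+\sum_j\sum_{(v,w)\in E_j}Q(v,w)(f(w)-f(v)).\label{heat}
\end{align}
\end{lemma}
\begin{proof}
Consider an edge with $X_v=x<y=X_w$. Its two possible updates contribute
\[
Q(v,w)\bigl(\varphi(x+1)-\varphi(x)+\varphi(y-1)-\varphi(y)\bigr)=-Q(v,w)\sum_{x<j<y}\varphi''(j)
\]
to \eqref{convex}, and $Q(v,w)(f(v)-f(w))$ to \eqref{flow}. The edge contributes $y-x$ times the latter amount to $\ip{Lf}X$, and it lies in $y-x-1$ of the sets $E_j$. This gives \eqref{heat}.
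\end{proof}

By \eqref{convex}, $\pi(\varphi(X(t)))$ is a supermartingale for convex $\varphi$, and $M(t)$ is a martingale. The average jumps by $\pm\pi_v$ when $v$ changes opinion, so
\begin{equation}\label{qv}
\Var M(t)=\E\int_0^t\Gamma\,d\sigma,\qquad \Var\xi=\E\int_0^\infty\Gamma\,d\sigma .
\end{equation}
Taking $\varphi(x)=(x-c)^2$ in \eqref{convex} bounds the total amount of skipping:
\begin{equation}\label{budget}
\E\int_0^\infty\kappa\,d\sigma\le\tfrac12\Var_\pi X(0)\le k^2/8 .
\end{equation}

We also need some simple facts about the walk. The matrix $R_s=(I-sL)^{-1}$ is reversible with respect to $\pi$, and $R_sL=(R_s-I)/s$. For $s'\ge s$,
\[
R_{s'}=R_s\Bigl(\frac s{s'}I+\Bigl(1-\frac s{s'}\Bigr)R_{s'}\Bigr),
\]
so $\ell(s)$ is non-decreasing. The function $\alpha$ is non-increasing, because $P_t\one_B$ is a convex combination of indicators. Using this, and then the spectral gap, we have for every $t>0$
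\begin{equation}\label{beta}
\beta(s):=\max_{A,B}\bigl|\ip{\one_A}{R_s\one_B}-\pi(A)\pi(B)\bigr|\le\min\{\alpha(t)+t/s,\ \trel/s\}.
\end{equation}
Finally, stationarity and a union bound give, for $s,t>0$,
\begin{equation}\label{subadd}
\mu(s)\le\ceil{s/t}\,\mu(t).
\end{equation}

\section{Asynchronous DIV on general graphs}

This section proves Theorem~\ref{main}. Section~\ref{s:skip} shows that mixing forces the opinions together. Section~\ref{s:pull} relates the movement of the average to the meeting of two walks. The two parts are combined in Section~\ref{s:main}.

\subsection{Reduction to two adjacent opinions}\label{s:skip}

\begin{lemma}\label{pair}
{\sc The pair identity.}
Let $\psi:\Z^2\to\mathbb R$ be symmetric, with $\psi(x,x)=0$. Let $R=R_s$, and put
\[
\Psi(X)=\sum_{v,u}\pi_vR(v,u)\psi(X_v,X_u),\qquad g_j(u)=\psi(j+1,X_u)-\psi(j,X_u).
\]
Then
\begin{equation}\label{pairid}
\begin{split}
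\tfrac12\cG\Psi=\frac\Psi s&-\sum_{v,w}Q(v,w)R(v,v)\psi(X_v^w,X_v)\\
&-\sum_j\sum_{(v,w)\in E_j}Q(v,w)\bigl(Rg_j(v)-Rg_{j-1}(w)\bigr).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
By symmetry and reversibility,
\[
\tfrac12\cG\Psi=\sum_{v,w}Q(v,w)\sum_{u\ne v}R(v,u)\bigl[\psi(X_v^w,X_u)-\psi(X_v,X_u)\bigr].
\]
Adding and subtracting the term $u=v$ produces the second term of \eqref{pairid}. In the sum over all $u$, split the bracket as
\[
\bigl[\psi(X_w,X_u)-\psi(X_v,X_u)\bigr]-\bigl[\psi(X_w,X_u)-\psi(X_v^w,X_u)\bigr].
\]
Write $\psi_u(v)=\psi(X_v,X_u)$. Since $\psi_u(u)=0$, the first bracket contributes
\[
\sum_u\pi_u(RL\psi_u)(u)=\frac1s\sum_u\pi_u(R\psi_u)(u)=\frac\Psi s .
\]
For the second bracket, take an edge with $X_v<X_w$. When $v$ chooses $w$, the bracket telescopes to $\sum_{X_v<j<X_w}g_j(u)$. When $w$ chooses $v$, it telescopes to $-\sum_{X_v<j<X_w}g_{j-1}(u)$. Summing these against $R(v,\cdot)$ and $R(w,\cdot)$ respectively gives the last term.
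\end{proof}

An \emph{$s$-stage} is a time interval whose length $T$ is exponential with mean $s/2$, independently of everything else. For a stage starting from $X(0)$, let $K_j=\E\int_0^T\kappa_j\,d\sigma$. For an integer interval $I=[a,b]$, let $f_I(x)=\min\{b,\max\{a,x\}\}$. Let $\Psi_I$ be the function $\Psi$ of Lemma~\ref{pair} for
\[
\psi(x,y)=\binom{|f_I(x)-f_I(y)|}2 .
\]

\begin{lemma}\label{band}
{\sc Mixing forces skipping.}
For every $s>0$, every $I=[a,b]$ with $a<b$, and every $X(0)$,
\[
\Psi_I(X(0))\le2\Bigl(2+\frac{b-a}{\ell(s)}\Bigr)\sum_{a<j<b}K_j .
\]
In particular, $\ip{\one_{\{X(0)>j\}}}{R_s\one_{\{X(0)<j\}}}\le4K_j$.
\end{lemma}
\begin{proof}
An opinion changes by at most one, so the second term of \eqref{pairid} vanishes. Write $F=f_I(X)$. Direct calculation gives
\[
g_j=j-F+\one_{\{F>j\}}\quad\text{for }a\le j<b,\qquad g_j=0\quad\text{otherwise}.
\]
In particular $g_a\le0\le g_{b-1}$. Hence $Rg_j(v)-Rg_{j-1}(w)\le0$ unless $a<j<b$. If $a<j<b$ and $v,w$ are adjacent, this difference equals
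\[
1+RF(w)-RF(v)+R\one_{\{F>j\}}(v)-R\one_{\{F\ge j\}}(w)\le2+\frac{b-a}{\ell(s)} .
\]
Therefore
\[
\frac2s\Psi_I-\cG\Psi_I\le2\Bigl(2+\frac{b-a}{\ell(s)}\Bigr)\sum_{a<j<b}\kappa_j .
\]
Evaluate at $X(t)$, multiply by $e^{-2t/s}=\Pr(T>t)$, take expectations, and integrate over $t\ge0$. The left side becomes $\Psi_I(X(0))$, which proves the first claim. For $I=[j-1,j+1]$, the function $\Psi_I$ is twice the stated inner product, and $\ell(s)\ge1$.
\end{proof}

The next lemma turns this into a bound on the winning opinion. It does not require any opinion to have disappeared.

\begin{lemma}\label{round}
{\sc Distance of the winner from the average.}
Let $S$ be a random time independent of the process. Suppose that $\E\,\pi((X(S)-j)^2)\le B^2$ for $j\in\{\floor c,\ceil c\}$. Let $S'$ be the end of $N$ successive $s$-stages starting at $S$. Then
\[
\E\dist(\xi,[\floor c,\ceil c])\le\sqrt{\Var M(S')}+2B\bigl(\beta(s)+4B/N\bigr)^{1/4}.
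\]
\end{lemma}
\begin{proof}
Let $j=\ceil c$. By \eqref{convex} with $\varphi(x)=(x-j)_+$, we have $\E\int_S^\infty\kappa_j\,d\sigma\le B$. So one of the $N$ stages contributes at most $B/N$ to this expectation. Let $X$ be the configuration at the start of that stage, and put $p_+=\pi(X>j)$ and $p_-=\pi(X<j)$. By Lemma~\ref{band},
\[
\E[p_+p_-]\le\beta(s)+4B/N .
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\pi((X-j)_+)&=(\pi(X)-j)_++\min\{\pi((X-j)_+),\pi((j-X)_+)\}\\
&\le(\pi(X)-j)_++\|X-j\|_2\,(p_+p_-)^{1/4}.
\end{align*}
Now $\pi((X(t)-j)_+)$ is a supermartingale and $(M(t)-j)_+$ is a submartingale. The Cauchy--Schwarz and Jensen inequalities thus give
\[
\E(\xi-j)_+\le\E(M(S')-c)_++B\bigl(\beta(s)+4B/N\bigr)^{1/4}.
\]
Add the symmetric bound for $\E(\floor c-\xi)_+$.
\end{proof}

\subsection{Comparing DIV with pull voting}\label{s:pull}

Let $H_t(v,u)$ be the probability that independent walks from $v$ and $u$ meet by time $t$. Put
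\[
F_t(X)=\tfrac12\sum_{v,u}\pi_v\pi_uH_t(v,u)\one_{\{X_v\ne X_u\}} .
\]

\begin{lemma}\label{meet}
{\sc Variance of the average.}
For every $X(0)$ and $t\ge0$,
\[
\bigl|\Var M(t)-F_t(X(0))\bigr|\le2\sqrt{\mu(t)}\;\E\int_0^t\kappa\,d\sigma .
\]
In particular, $\Var M(t)\le k^2\sqrt{\mu(t)}$.
\end{lemma}
\begin{proof}
We first show that, for every vertex $v$,
\begin{equation}\label{sqrt}
\sum_u\pi_uH_t(v,u)\le\sqrt{\mu(t)}.
\end{equation}
Start coalescing walks from all vertices. Let $Z$ be the weight of the set of vertices whose walks have joined the walk from $v$ by time $t$. The left side of \eqref{sqrt} is $\E Z$. Any two walks from this set have coalesced, so $\E Z^2\le\sum_{u,w}\pi_u\pi_wH_t(u,w)=\mu(t)$. This proves \eqref{sqrt}.

Let $\cG_0$ be the generator of pull voting with rates $q$, and let
\[
D(X)=\tfrac12\sum_{v,u}\pi_v\pi_u\one_{\{X_v\ne X_u\}}=\tfrac12\Bigl(1-\sum_i\pi(X=i)^2\Bigr).
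\]
Under pull voting each $\pi(X=i)$ is a martingale, and a change of opinion at $v$ alters two of them by $\pi_v$. Hence $\cG_0D=-\Gamma$. Tracing opinions backwards along coalescing walks gives
\[
e^{t\cG_0}D(X)=\tfrac12\Pr\bigl(\tau>t,\ X_{W_t}\ne X_{W'_t}\bigr)=D(X)-F_t(X),
\]
where the second equality reverses the two stationary walks in time. It follows that $\partial_tF_t=\cG_0F_t+\Gamma$ and $F_0=0$.

Now differentiate $\E F_{t-\sigma}(X(\sigma))$ along DIV, integrate over $[0,t]$, and use \eqref{qv}:
\[
\Var M(t)-F_t(X(0))=\E\int_0^t(\cG-\cG_0)F_{t-\sigma}(X(\sigma))\,d\sigma .
\]
When $v$ chooses $w$, the two processes give the same result unless $|X_v-X_w|\ge2$. In that case the results differ only at $v$. By \eqref{sqrt}, the two values of $F_{t-\sigma}$ then differ by at most $\pi_v\sqrt{\mu(t)}$. So the integrand is at most $2\kappa\sqrt{\mu(t)}$ in absolute value. The last claim follows from $F_t\le\mu(t)/2$ and \eqref{budget}.
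\end{proof}

For the converse we need initial configurations from which little skipping occurs.

\begin{lemma}\label{sep}
{\sc Separated opinions.}
Let $g:V\to\mathbb R$, $\eta>0$ and $X(0)\in\{-1,0,1\}^V$. Suppose that $g\ge\eta$ wherever $X(0)=1$, and $g\le0$ wherever $X(0)=-1$. Then
\[
K:=\E\int_0^s\kappa\,d\sigma\le48\,s\,\cE(g)/\eta^2 .
\]
\end{lemma}
\begin{proof}
Let $\theta=16s\,\cE(g)/\eta^2$. Let $f$ equal $-1$ where $g\le\eta/4$, equal $1$ where $g\ge3\eta/4$, and be linear in $g$ in between. Then $s\,\cE(f)\le\theta$.

We have $\E(g(W_s)-g(W_0))^2\le2s\,\cE(g)$, and so $\Pr(|g(W_s)-g(W_0)|\ge\eta/4)\le2\theta$. Outside this event, $X_{W_0}(0)f(W_s)=|X_{W_0}(0)|$. Thus
\[
\ip{P_sf}{X(0)}\ge\pi(|X(0)|)-4\theta .
\]
Only the opinion $0$ can be skipped. Apply \eqref{heat} to $P_{s-\sigma}f$, whose Dirichlet form is at most $\cE(f)$. By Cauchy--Schwarz, the last term of \eqref{heat} is at most $\sqrt{\kappa\,\cE(f)}$ in absolute value. Integrating over $\sigma\in[0,s]$ gives
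\[
\E\,\pi(|X(s)|)\ge\E\ip f{X(s)}\ge\ip{P_sf}{X(0)}-\sqrt{K\theta}.
\]
By \eqref{convex}, the left side equals $\pi(|X(0)|)-2K$. Hence $2K\le4\theta+\sqrt{K\theta}\le4\theta+(K+\theta)/2$, and $K\le3\theta$.
\end{proof}

\subsection{Proof of the main theorem, Theorem~\ref{main}}\label{s:main}

\begin{proof}[\bf Proof of (i)]
Write $\rho=\rho(G)$, and choose $t$ with $\alpha(t),\mu(t)\le2\rho$. Apply Lemma~\ref{round} with $S=0$, $B=k$, $N=\ceil{\rho^{-1/4}}$ and $s=Nt$. By \eqref{beta}, $\beta(s)\lesssim\rho^{1/4}$. Since $\E S'=N^2t/2$, Lemma~\ref{meet} and \eqref{subadd} give
\[
\Var M(S')\le k^2\sqrt{(1+N^2/2)\mu(t)}\lesssim k^2\rho^{1/4}.
\]
Thus $\err_k(G)\lesssim k\rho^{1/8}+k^{5/4}\rho^{1/16}\lesssim k^{5/4}\rho^{1/16}$.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
Use the opinions $\{-1,0,1\}$, and suppose that $\err_3\to0$. We have $\Pr(\xi=1)-\Pr(\xi=-1)=c$, and the smaller of these probabilities is at most $\err_3$. So, for every initial configuration and every $s$,
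\begin{equation}\label{upper}
\Var M(s)\le\E\xi^2\le|c|+2\err_3 .
\end{equation}

\emph{Step 1: $\nu\to0$.}
This is clear for the edge process. For the vertex process, let $v$ have the largest weight $p=\pi_v$, so that $\nu\le p\le1/2$. List the other vertices by decreasing weight, and take the longest initial segment $A$ with $\pi(A)\le p$. Then $\pi(A)\ge p/2$. Give opinion $1$ to $v$, opinion $-1$ to $A$, and opinion $0$ to the rest. Then $0\le c\le p/2$.

With probability $\Omega(p)$, vertex $v$ makes exactly one choice by time $p/8$. Condition on this. The chosen neighbour makes no choice by then with probability at least $15/16$. By Markov's inequality, with probability at least $1/2$ the choices of all vertices other than $v$ have total weight at most $p/4$. When both events occur, $M(p/8)\le p/2-p+p/4=-p/4$. Hence
\[
\err_3\ge\Pr(\xi=-1)\ge\E(-M(p/8))_+\gtrsim p^2,
\]
and so $\nu\to0$.

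\emph{Step 2: two separated sets.}
Suppose that $\rho\ge\eps>0$ along a subsequence. The function $\mu$ increases continuously from $\nu$ to $1$. For large $n$ we can therefore choose $t>0$ with $\mu(t)=\eps/2$, and then $\alpha(t)\ge\eps$. So there is a set $B$ such that $g=P_t\one_B-\pi(B)$ satisfies $\pi(g_+)=\pi((-g)_+)\ge\eps$. Since $|g|\le1$,
\[
\pi(g\ge\eps/2)\ge\eps/2,\qquad\pi(g\le-\eps/2)\ge\eps/2 .
\]
The spectral theorem gives $\cE(g)\le1/t$.

Let $s=t/N$, where $N=N(\eps)$ is a large integer. By \eqref{subadd}, $\mu(s)\ge\eps/2N$. The measure $\omega_v=\pi_v\sum_u\pi_uH_s(v,u)$ has total mass $\mu(s)$. One of the sets $\{0<g<\eps/2\}$ and $\{-\eps/2<g<0\}$ carries at most half of it. Replacing $g$ by $-g$ if necessary, assume that the first does. Then the sets
\[
A_+=\{g\ge\eps/2\},\qquad A_-=\{g\le0\}
\]
satisfy $\pi(A_\pm)\ge\eps/2$ and $\omega(A_+\cup A_-)\ge\mu(s)/2$.

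\emph{Step 3: a random initial configuration.}
Independently, give each vertex of $A_\pm$ the opinion $\pm1$ with probability $\eps/(4\pi(A_\pm))$. This probability lies in $[\eps/4,1/2]$. All remaining vertices get opinion $0$. Write $\E_0$ for expectation over this choice. Then $\E_0c=0$ and $\E_0|c|\le\sqrt\nu$.

If $v\in A_+\cup A_-$ and $u\ne v$, then $X_v(0)\ne X_u(0)$ with probability at least $\eps/4$. Therefore
\[
\E_0F_s(X(0))\ge\frac\eps8\Bigl(\frac{\mu(s)}2-\nu\Bigr).
\]
For every outcome of the choice, Lemma~\ref{sep} with $\eta=\eps/2$ gives $\E\int_0^s\kappa\,d\sigma\le192/(N\eps^2)$. Apply Lemma~\ref{meet} and \eqref{upper} to each outcome, and average:
\[
2\err_3\ge\frac{\eps\,\mu(s)}{16}-\frac{384\sqrt{\mu(s)}}{N\eps^2}-o(1).
\]
Since $\sqrt{\mu(s)}\ge\sqrt{\eps/2N}$, the second term is at most half the first once $N$ is large enough. Then $2\err_3\ge\eps^2/(64N)-o(1)$, a contradiction.
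\end{proof}

The final assertion of Theorem~\ref{main} follows because $\err_k$ is non-decreasing in $k$.

\begin{proof}[\bf Proof of Corollary~\ref{trans}]
We use an inequality of Aldous and Brown \cite{AB}; see also \cite[Chapter 3]{AF}. For a stationary, irreducible, reversible chain in continuous time, the hitting time $\tau$ of a non-empty proper subset satisfies
\[
|\Pr(\tau>t)-e^{-t/\E\tau}|\le\trel/\E\tau\qquad(t\ge0).
\]
The chain $(W,W')$ has the same relaxation time as $W$, so $\mu(t)\le(t+\trel)/\tmeet$. Also $\alpha(t)\le e^{-t/\trel}$. If $\trel=o(\tmeet)$, the choice $t=\sqrt{\trel\tmeet}$ shows that $\rho\to0$.

Now let $G$ be vertex-transitive. Let $f$ be a standard Gaussian vector in the eigenspace of $\lambda_2$. By transitivity, we may rescale it so that every $f(v)$ is standard normal. Then $\E\|f\|_1>1/\sqrt2$ and $\E\|f\|_2\le1$. So some eigenfunction has $\|f\|_1^2\ge\|f\|_2^2/2$. With $B=\{f>0\}$ we have $\ip{\one_B}f=\|f\|_1/2$, and hence
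\begin{equation}\label{alow}
\alpha(t)\ge\ip{\one_B}{P_t\one_B}-\pi(B)^2\ge e^{-t/\trel}\ip{\one_B}f^2/\|f\|_2^2\ge\tfrac18e^{-t/\trel}.
\end{equation}

Let $Z$ be an independent exponential time of mean $t$. By the strong Markov property at $\tau$,
\[
\frac1n=\Pr(W_Z=W'_Z)=\Pr(\tau\le Z)\,\E P_{2Z}(v,v)=\frac{\Pr(\tau\le Z)}n\sum_{i=1}^n\frac1{1+2t(1-\lambda_i)} .
\]
Since $\Pr(\tau\le Z)=\E e^{-\tau/t}$, letting $t\to\infty$ gives $\tmeet=\frac12\sum_{i\ge2}(1-\lambda_i)^{-1}$. This proves the second equivalence. Together with \eqref{subadd}, it also gives
\[
2\mu(t)\ge\E\mu(Z)=\Pr(\tau\le Z)\ge t/(t+\tmeet).
\]
By this and \eqref{alow}, if $\alpha(t)$ and $\mu(t)$ both tend to $0$, then $\trel=o(t)$ and $t=o(\tmeet)$. Theorem~\ref{main} completes the proof.
\end{proof}

\section{Asynchronous DIV with many opinions}

For large $k$, we first reduce the spread of the opinions to a constant. We do this by applying Lemma~\ref{band} to many intervals at once.

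\subsection{Contraction of the opinions}

For an integer $h\ge1$, define
\[
\Lambda(X)=\min_{z\in\mathbb R}\ h^2\,\pi\Bigl(\cosh\frac{X-z}h-1\Bigr).
\]
Then $\Var_\pi X\le2\Lambda(X)\le k^2e^{k/h}$. Given $X$, let $z$ be the minimiser, and put
\[
y(x)=(x-z)/h,\qquad Y=y(X),\qquad\varphi(x)=h^2(\cosh y(x)-1).
\]
We have
\begin{equation}\label{facts}
\pi(\sinh Y)=0,\qquad\pi(\cosh Y)=1+\Lambda/h^2,\qquad\varphi''(j)\ge\cosh y(j).
\end{equation}
Also $\Lambda(X')\le\pi(\varphi(X'))$ for every configuration $X'$, with equality at $X'=X$. Below, $\E_\pi$ is the average over two independent vertices with law $\pi$, at which $Y$ takes the values $Y_1,Y_2$.

\begin{lemma}\label{contract}
{\sc Reduction to bounded spread.}
Let $h=\ceil{h_0\ell}$, where $h_0$ is a sufficiently large absolute constant. There is a random time $S$, independent of the process, such that for all $X(0)\in[k]^V$,
\[
\E S\lesssim\trel\,(k/\ell+\log k),\qquad\E\Lambda(X(S))\lesssim1 .
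\]
\end{lemma}
\begin{proof}
Consider one $\trel$-stage, of length $T$, started from $X$. We show that there are absolute constants $\theta,C>0$ with
\begin{equation}\label{onestage}
\E\Lambda(X(T))\le(1-\theta)\Lambda(X)+C .
\end{equation}
We can then take $S$ to be the end of $O(k/h+\log k)$ stages.

For real $y_1,y_2$, write $\delta=\min\{|y_1-y_2|,1\}$ and $U=\max\{|y_1|,|y_2|\}$. We first claim that, with $(y_1,y_2)=(Y_1,Y_2)$,
\begin{equation}\label{poinc}
\Lambda\le12h^2\,\E_\pi[\delta^2e^U].
\end{equation}
The function $J(x)=\sqrt{1+x^2}-1$ is convex, and $J(x)\le\min\{x^2,|x|\}$. By \eqref{facts} and Jensen's inequality,
\[
\Lambda/h^2=\E_\pi J(\sinh Y_1)\le\E_\pi J(\sinh Y_1-\sinh Y_2)\le\E_\pi J(\delta e^U).
\]
If $U\le1$, then $J(\delta e^U)\le e\,\delta^2e^U$. If $U>1$, then $e^U\le6(\cosh U-1)$, so
\[
J(\delta e^U)\le\delta e^U\le\tfrac1{24}e^U+6\delta^2e^U\le\tfrac14(\cosh U-1)+6\delta^2e^U .
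\]
Since $\E_\pi(\cosh U-1)\le2\Lambda/h^2$, we obtain \eqref{poinc}.

For $i\in\Z$, let $I_i=[(i-1)h,(i+1)h]$, $f_i=f_{I_i}$ and $w_i=e^{|y(ih)|}$. For integers $x_1,x_2$, and with $(y_1,y_2)=(y(x_1),y(x_2))$,
\begin{equation}\label{weights}
\sum_iw_i\bigl(f_i(x_1)-f_i(x_2)\bigr)^2\gtrsim h^2\delta^2e^U,
\qquad
\sum_iw_i\one_{\{f_i(x_1)\ne f_i(x_2)\}}\lesssim e^U .
\end{equation}
For the first bound, assume $|y_1|=U$ and keep one term with $|x_1-ih|\le h/2$. For the second, only indices with $|y(ih)|\le U+1$ contribute, and the numbers $y(ih)$ are spaced one apart.

For integers $x\ge0$ we have $4\binom x2\ge x^2-\one_{\{x\ne0\}}$. For $R=R_{\trel}$ and any function $F$,
\[
\sum_{v,u}\pi_vR(v,u)(F(v)-F(u))^2=2\ip F{(I-R)F}\ge\Var_\pi F .
\]
Hence
\[
4\Psi_{I_i}(X)\ge\Var_\pi f_i(X)-\sum_{v,u}\pi_vR(v,u)\one_{\{f_i(X_v)\ne f_i(X_u)\}} .
\]
Multiply by $w_i$ and sum over $i$. By \eqref{weights} and \eqref{poinc}, the variances contribute $\Omega(\Lambda)$. Both marginals of $\pi_vR(v,u)$ equal $\pi$, so by \eqref{weights} the subtracted terms contribute $O(\pi(\cosh Y))=O(1+\Lambda/h^2)$. These constants do not depend on $h$. So, for large enough $h_0$,
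\[
\sum_iw_i\Psi_{I_i}(X)\ge\Omega(\Lambda)-O(1).
\]
Finally, each integer $j$ is interior to at most two of the intervals $I_i$, and for these $w_i\lesssim\cosh y(j)$. As $h\lesssim\ell$, equations \eqref{convex} and \eqref{facts} and Lemma~\ref{band} give
\[
\Lambda(X)-\E\Lambda(X(T))\ge\sum_j\cosh y(j)\,K_j\gtrsim\sum_iw_i\Psi_{I_i}(X).
\]
This proves \eqref{onestage}.
\end{proof}

\subsection{The winning opinion: Proof of Theorem~\ref{many}}

By \eqref{qv}, $\Var M(t)\le\nu t$. Theorem~\ref{many} is thus the case $A=\nu$, $D=0$ of the next lemma.

\begin{lemma}\label{criterion}
Let $A,D\ge0$, and suppose that $\Var M(t)\le At+D$ for all $t$ and all $X(0)\in[k]^V$. Put
$\zeta=A\,\trel(k/\ell+\log k)+D$. Then $\Var\xi\lesssim1+\zeta$. If $\zeta\to0$, then $\err_k\to0$.
\end{lemma}
\begin{proof}
With $S$ as in Lemma~\ref{contract},
\[
\Var\xi\le\E\,\pi((X(S)-c)^2)=\E\Var_\pi X(S)+\Var M(S)\lesssim1+\zeta .
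\]
If $\zeta\le1$, Lemma~\ref{round} therefore applies with $B=O(1)$. Take $s=N\trel$. Then $\beta(s)\le1/N$ by \eqref{beta}, and $\Var M(S')\lesssim N^2\zeta$. So $\err_k\lesssim N\sqrt\zeta+N^{-1/4}$. Let $n\to\infty$, and then $N\to\infty$.
\end{proof}

\subsection{Completion time: Proof of Theorem~\ref{time}}

\begin{proof}[\bf Proof of (i)]
Let $h$ and $S$ be as in Lemma~\ref{contract}. With probability at least $1/2$, $\Lambda(X(S))$ is at most an absolute constant. Restart the clock at such a configuration, and translate the opinions so that $z\in[0,1)$. Then $\pi(\varphi(X(0)))$ and $\pi(X(0)^2)$ are $O(1)$. Apply the maximal inequality to the supermartingale $\pi(X(t)^2)$. It gives an absolute integer $b\ge1$ such that, with probability at least $7/8$,
\begin{equation}\label{good}
\pi(|X(t)|\le b)\ge1/2\quad\text{for all }t .
\end{equation}

We now remove the opinions above $b+1$. For $i\ge0$, put $a_i=b+ih$ and $I_i=[a_i,a_i+2h]$. Define
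\[
\chi(x)=\sum_{i\ge0}2^i\sum_{a_i<j<a_i+2h}(x-j)_+,
\qquad
\tilde\chi(x)=\sum_{i\ge0}2^i\binom{f_{I_i}(x)-a_i}2 .
\]
Both vanish for $x\le b$, and their $i$-th terms agree for $x\le a_i+2h$. Suppose $a_p\le x<a_{p+1}$. If $p\ge2$, the terms of $\chi$ with $i\le p-2$ sum to $O(2^ph^2)$, and the term $i=p-2$ of $\tilde\chi$ is $\Omega(2^ph^2)$. So in all cases
\[
\chi(x)\lesssim\tilde\chi(x)\lesssim2^p\min\{x-b,h\}^2\lesssim\varphi(x).
\]

Take $s=2\tmix$. For reversible chains, $s\ge\trel$ and $P_t(v,u)\ge\pi_u/4$ for all $t\ge s$; see \cite[Chapter 4]{AF}. Thus $\ell(s)\ge\ell$ and $R_s(v,u)\ge\pi_u/4e$. Consider an $s$-stage started from $X$ with $\pi(X\le b)\ge1/2$. By \eqref{convex} and Lemma~\ref{band},
\[
\pi(\chi(X))-\E\,\pi(\chi(X(T)))\gtrsim\sum_{i\ge0}2^i\Psi_{I_i}(X)\gtrsim\pi(\tilde\chi(X))\gtrsim\pi(\chi(X)).
\]
Each such stage thus reduces the expectation of $\pi(\chi(X))$ by a constant factor. After $O(\log n)$ stages, its expectation on the event \eqref{good} is at most $\pi_{\min}/16$. Since $\chi(x)\ge1$ for $x\ge b+2$, the probability that \eqref{good} holds and an opinion above $b+1$ remains is at most $1/16$. The same applies to opinions below $-b-1$.

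An attempt consisting of these two phases therefore confines the opinions to $2b+3$ consecutive values with probability at least $3/8$. Its expected length is $O(\trel(k/\ell+\log k)+\tmix\log n)$. Repeat until an attempt succeeds, and then use $\cT_{2b+3}\le(2b+2)\cT_2$ from \cite{CRS1}.

It remains to absorb the term $\trel\log k$. A slowest eigenfunction $f$ satisfies $R_{\trel}f=f/2$. Summing along a path from its minimum to its maximum gives $\ell\le2n$. Thus $\log k\le k/\ell+\log(2n)$, which suffices.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
For the upper bound, use $\Lambda$ with $h=\ceil{4e/\Phi}$. In the vertex process,
\[
\kappa_j+\pi(X=j)\ge Q(\{X\le j\},\{X>j\})\ge\Phi\,\pi(X\le j)\,\pi(X>j).
\]
For integers $x_1<x_2$ we have $\sum_{x_1\le j<x_2}\cosh y(j)\ge(h/e)(\sinh y(x_2)-\sinh y(x_1))$. Multiply the last display by $\cosh y(j)$ and sum over $j$. Using \eqref{facts} and Jensen's inequality,
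\[
\sum_j\cosh y(j)\,\kappa_j+1+\frac\Lambda{h^2}\ge\frac{\Phi h}{2e}\,\E_\pi|\sinh Y_1-\sinh Y_2|\ge2\pi(|\sinh Y|)\ge\frac{2\Lambda}{h^2}.
\]
By \eqref{convex}, it follows that $\cG\Lambda\le1-\Lambda/h^2$. Initially $\Lambda/h^2\le e^{k/h}$, so $\E\Lambda(X(kh))\le2h^2$. With probability at least $1/2$, we then have $\pi(\cosh Y)\le5$ at time $kh$. In that case every $|Y_v|\le\log(10/\pi_{\min})$, and the opinions span $k'=O(\Phi^{-1}\log n)$ values. Hence $\cT_k\le2kh+\cT_{k'}$. Apply (i) to $\cT_{k'}$.

For the lower bound, clearly $\cT_k\ge\cT_2$. Let $A$ attain the conductance. Start with opinion $k$ on $A$ and opinion $1$ elsewhere, and let $f=\one_A/\pi(A)-1$. The quantity $\ip fX$ is initially at least $(k-1)/2$, and it is $0$ at consensus. By \eqref{flow}, its drift is at most $\Phi$ in absolute value. Optional stopping gives $\cT_k\ge(k-1)/2\Phi$.
\end{proof}

\section{Asynchronous DIV on tori: Proof of Theorem~\ref{tori}}

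In this section constants may depend on $d$. We use the following standard estimates for the walk on $\Z_r^d$; see \cite{AF,LP}. First, $\trel\asymp r^2$. Second, for adjacent $v,w$,
\begin{equation}\label{grad}
\|P_t(v,\cdot)-P_t(w,\cdot)\|_{\mathrm{TV}}\lesssim t^{-1/2}.
\end{equation}
Third, if $d=2$ then
\begin{equation}\label{ret}
P_t(v,v)\asymp\frac1{1+t}+\frac1n .
\end{equation}
Integrating \eqref{grad} gives $\ell\gtrsim r$, so $\trel(k/\ell+\log k)\lesssim kr+r^2\log k$.

\subsection{Below the threshold}

If $d\ge3$, apply Lemma~\ref{criterion} with $A=1/n$ and $D=0$. Then
\begin{equation}\label{z3}
\zeta\lesssim(kr+r^2\log k)/r^d,
\end{equation}
which tends to $0$ when $k=o(r^{d-1})$.

If $d=2$, the bound $\Var M(t)\le t/n$ is too weak. Apply Lemma~\ref{pair} with $\psi(x,y)=\one_{\{x\ne y\}}$ and $s=r$. Here $0\le\Psi\le1$ and $|g_j|\le1$, and the second term of \eqref{pairid} is $-nR_r(v,v)\Gamma$. Thus
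\[
nR_r(v,v)\,\Gamma\le1/r+2\kappa-\tfrac12\cG\Psi .
\]
By \eqref{ret}, $R_r(v,v)\gtrsim(\log r)/r$. Integrating, and using \eqref{qv} and \eqref{budget}, we get
\[
\Var M(t)\lesssim\frac{t+k^2r}{n\log r}.
\]
For $k\le r^{1/4}$, Lemma~\ref{criterion} therefore applies with
\begin{equation}\label{z2}
\zeta\lesssim\log k/\log r .
\end{equation}
This tends to $0$ when $k=n^{o(1)}$.

\subsection{At and above the threshold}

Suppose that the condition of Theorem~\ref{tori} fails. Pass to a subsequence, and recall that $\err_k$ is non-decreasing in $k$. We may then assume that $k=\floor{\eps r^{d-1}}$ if $d\ge3$, and $k=\floor{r^\eps}$ if $d=2$, for a fixed $\eps\in(0,1/4]$. Constants may now also depend on $\eps$.

By \eqref{z3}, \eqref{z2} and Lemma~\ref{criterion}, there is a constant $C$ such that $\Var\xi\le C^2$ from every configuration in $[k]^V$. By Doob's inequality, $M$ ever moves a distance $2C$ with probability at most $1/4$. Its jumps are at most $1$, so the strong Markov property gives $\Pr(|\xi-c|\ge i(2C+1))\le4^{-i}$. Hence $\E(\xi-c)^4\lesssim1$, and by Cauchy--Schwarz
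\[
\Pr(\xi\ne c)\gtrsim(\Var\xi)^2 .
\]
It is thus enough to find a configuration with $c=0$ and $\Var\xi\gtrsim1$.

Let $f(v)=\sin(2\pi v_1/r)$, where inside a sine $\pi$ is the usual constant. Then $Lf=-f/\trel$. Put $a=\floor{(k-1)/2}$, and let $X_v(0)$ be $af(v)$ rounded towards zero. This configuration spans at most $k$ values. It is odd under $v\mapsto-v$, so $c=0$.

\paragraph{The case $d\ge3$.}
The quantity $\ip fX$ is initially at least $a/2-1$, and it is $0$ at consensus. Across an edge, $f$ changes by $O(1/r)$. So \eqref{flow} gives $|\cG\ip fX|\lesssim n\Gamma/r$. By \eqref{qv},
\[
\Var\xi\gtrsim ar/n\gtrsim1 .
\]

\paragraph{The case $d=2$.}
Here we use the fact that $X(t)$ is integer valued, while $P_tX(0)$ is not close to any integer-valued function. The difference must come from noise, and this noise also moves the average.

Let $T=\trel\log a$, so that $T\asymp n\log r$. For $t\in[T/2,T]$, the number $b=ae^{-t/\trel}$ lies in $[1,\sqrt a]$. The function $X(0)-af$ has mean zero and is bounded by $1$, so
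\[
\|P_tX(0)-bf\|_2\le a^{-1/2}=o(1).
\]
The integral $\int_0^1\dist(b\sin(2\pi x),\Z)\,dx$ is positive and continuous in $b\ge1$, and it tends to $1/4$ as $b\to\infty$. It is therefore bounded away from zero. It differs from $\|\dist(bf,\Z)\|_1$ by $O(b/r)=o(1)$. Hence
\begin{equation}\label{far}
\int_0^T\E\|X(t)-P_tX(0)\|_1\,dt\gtrsim T .
\end{equation}

Write the drift of the vector $X(t)$ as $LX(t)+\Delta(t)$, and let $N(t)$ be its martingale part. Variation of constants gives
\[
X(t)-P_tX(0)=\int_0^tP_{t-\sigma}\Delta(\sigma)\,d\sigma+\int_0^tP_{t-\sigma}\,dN(\sigma)=:Z_1(t)+Z_2(t).
\]
Apply \eqref{heat} to test functions $P_{t-\sigma}g$ with $|g|\le1$. By \eqref{grad}, this gives
$\|P_{t-\sigma}\Delta(\sigma)\|_1\lesssim\kappa(X(\sigma))/\sqrt{t-\sigma}$. So, by \eqref{budget},
\[
\int_0^T\E\|Z_1(t)\|_1\,dt\lesssim k^2\sqrt T=o(T).
\]
No two coordinates of $N$ jump together, so they are orthogonal martingales. Also $\|P_t\one_{\{v\}}\|_2^2=P_{2t}(v,v)/n$, and the total rate of opinion changes is $n^2\Gamma$. Thus
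\[
\E\|Z_2(t)\|_2^2=n\,\E\int_0^tP_{2(t-\sigma)}(v,v)\,\Gamma(X(\sigma))\,d\sigma .
\]
Integrate over $t\le T$, and use \eqref{qv} and \eqref{ret}:
\[
\int_0^T\E\|Z_2(t)\|_2^2\,dt\le n\Var\xi\int_0^TP_{2t}(v,v)\,dt\lesssim n\log r\cdot\Var\xi\lesssim T\Var\xi .
\]
By Cauchy--Schwarz, the left side of \eqref{far} is at most $O(T\sqrt{\Var\xi})+o(T)$. Hence $\Var\xi\gtrsim1$. This completes the proof of Theorem~\ref{tori}. \qed

\end{document}
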